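\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym,cite}

\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newcommand{\Proof}{\noindent{\bf Proof \ }}
\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Exponentially many uniform one-factorizations\\[3pt]
and Steiner triple systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip12pt

\noindent {\bf Abstract:} A one-factorization of a complete graph is uniform if the
unions of its pairs of one-factors are all isomorphic, and uniform Steiner triple
systems are defined analogously. Few infinite families of either are known. We show
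that both exist in great numbers. For primes $p\to\infty$, the complete graph on
$N=p^2+1$ vertices has at least $N^{(1/4-o(1))N}$ nonisomorphic uniform
one-factorizations, and almost all of those we construct have an automorphism group
with $p+1$ vertex orbits. For a fixed odd prime $p$ and $N=p^m+1$, we obtain
$p^{(1/2-1/p-o(1))N}$ of them. We also construct at least $3^{v/6-3m^2/2}$
nonisomorphic uniform Steiner triple systems of order $v=3^m$, only one of which is a
Hall triple system. All these objects are lifts of the patterned one-factorization, and
we determine exactly when two lifts are isomorphic.

\section{Introduction}

In what follows $p$ is an odd prime, $\F_p$ is the field of order $p$, and $V=\F_p^n$
with $n\geq 1$. We write $K_N$ for the complete graph on $N$ vertices.

A {\em one-factorization} of $K_N$ is a partition of its edges into perfect matchings,
called {\em factors}. The union of two factors consists of disjoint even cycles, and
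the list of their lengths is the {\em type} of the pair. The one-factorization is
{\em uniform} if all pairs have the same type, and {\em perfect} if that type is $(N)$.
An {\em isomorphism} of one-factorizations is a bijection between the vertex sets that
carries factors to factors.

A {\em Steiner triple system} STS$(v)$ is a set of $v$ points with a collection of
$3$-subsets, called {\em blocks}, such that any two distinct points $u,w$ lie in
exactly one block $\{u,w,u*w\}$. Put $u*u=u$. The {\em cycle graph} of two distinct
points $u,u'$ has as vertices the points outside their block, and joins each such point
$w$ to $u*w$ and $u'*w$. The system is {\em uniform} if all its cycle graphs are
isomorphic. It is a {\em Hall triple system} if every map $w\mapsto u*w$ is an
automorphism \cite{hall}.

Uniform one-factorizations were studied by Cameron \cite{cam75,cam76}, and a survey of
the known ones is given in \cite{dds}. The classical infinite families are the perfect
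one-factorizations of $K_{p+1}$ and $K_{2p}$, those coming from elementary abelian
groups and from uniform Steiner triple systems, and those generated by certain
cyclotomic starters in finite fields (see \cite{dd}). Each of them has an automorphism
group with at most two vertex orbits. We build on the following one, known as the
{\em patterned} one-factorization.

\begin{proposition}\label{prop:patterned}{\rm (see \cite{cam76,dds})}
The factors $\{\{a,\infty\}\}\cup\{\{a+d,a-d\}:d\in V,\ d\neq 0\}$, where $a\in V$,
form a uniform one-factorization of $K_{p^n+1}$ of type $(p+1,2p,\ldots,2p)$.
\end{proposition}

The classical infinite families of uniform Steiner triple systems are the projective,
Hall and Netto systems. There are also sporadic examples; see \cite{cr,eg,fgg,ggm}. In
a Hall triple system every cycle graph is a union of $6$-cycles. Systems with this
property satisfy the identity $x*(y*(x*z))=y*(x*(y*z))$, which Kinyon and Wanless
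\cite{kw} investigated in their work on van Rees loops. They classified the van Rees
loops of order $27$ with nontrivial nucleus. That classification covers our smallest
non-Hall system, and direct products turn it into examples of every larger order $3^m$.
So the mere existence of non-Hall systems of this kind should not be credited to the
present paper.

Two questions are natural. Is uniformity so restrictive that each order admits only a
small number of examples? Must the members of an infinite family be nearly
vertex-transitive? To our knowledge, no earlier construction gives exponentially many
uniform one-factorizations or uniform Steiner triple systems. We answer the first
question negatively for both structures (Theorems \ref{thm:square}, \ref{thm:higher}
and \ref{thm:sts}), and the second negatively for one-factorizations (Theorem
\ref{thm:aut}). For instance, $K_{50}$ has more than a million uniform
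one-factorizations, and there are more than four million uniform STS$(243)$s.

Our method is to keep the patterned one-factorization in the first coordinate and to
choose a second coordinate over $\F_p$. The device itself is standard. It appears as a
voltage assignment in graph theory \cite{gt} and as a central extension in the theory
of quasigroups. Bryant, Maenhaut and Wanless \cite{bmw} modified the addition table of
$\F_p^2$ so as to make all its row cycles long, whereas we need all cycles to stay
short. The main point is that the resulting linear system, although heavily
overdetermined when $n>1$, has a very large space of solutions.

\section{Lifts of the patterned one-factorization}

Call a function $f:V\times V\to\F_p$ a {\em labelling} if
$$f(a,-d)=f(a,d)\quad\mbox{and}\quad f(a,0)=0\qquad\mbox{for all }a,d\in V.$$
One may regard $f(a,d)$ as a label on the edge $\{a+d,a-d\}$ of the complete graph on
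$V$. A labelling is {\em balanced} if
\begin{equation}\label{eq:balanced}
\sum_{j\in\F_p}f(a+\delta,d+j\delta)=\sum_{j\in\F_p}f(a,d+j\delta)
\qquad\mbox{for all }a,d,\delta\in V.
\end{equation}
The balanced labellings form a vector space $Z$ over $\F_p$.

\subsection{The construction}

Let $Q=V\times\F_p$, and call the sets $\{a\}\times\F_p$ its {\em fibres}. Given a
labelling $f$, define an operation on $Q$ by
\begin{equation}\label{eq:op}
(a,s)*(a+d,t)=(a-d,\ 2s-t+f(a,d)).
\end{equation}
For $u\in Q$, let $\iota_u$ be the map $w\mapsto u*w$, and put
$$F_u=\{\{u,\infty\}\}\cup\{\{w,u*w\}:w\in Q,\ w\neq u\},\qquad
\mathcal{F}(f)=\{F_u:u\in Q\}.$$
Thus $\mathcal{F}(0)$ is the patterned one-factorization on $Q\cup\{\infty\}$.

\begin{lemma}\label{lem:lift}
For every labelling $f$, $\mathcal{F}(f)$ is a one-factorization of $K_{p^{n+1}+1}$.
It is uniform if and only if $f$ is balanced, and its type is then
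$(p+1,2p,\ldots,2p)$.
\end{lemma}

\Proof Since $f(a,-d)=f(a,d)$, each $\iota_u$ is an involution. Since $p$ is odd and
$f(a,0)=0$, its only fixed point is $u$. Hence $F_u$ is a perfect matching. Two
distinct points of $Q$ can be written uniquely as $(a+d,t)$ and $(a-d,t')$, and they
are joined in $F_u$ exactly when $u=(a,(t+t'-f(a,d))/2)$. So $\mathcal{F}(f)$ is a
one-factorization.

Take distinct points $u=(a,s)$ and $u'=(a+\delta,s')$, and let
$\rho=\iota_{u'}\iota_u$. Two applications of (\ref{eq:op}) give
\begin{equation}\label{eq:rho}
\rho(a+d,t)=\big(a+d+2\delta,\ t+2(s'-s)+f(a+\delta,d+\delta)-f(a,d)\big).
\end{equation}
If $\delta=0$, then $\rho$ is the translation by $(0,2(s'-s))\neq 0$, and all its
orbits have length $p$. If $\delta\neq0$, then iterating (\ref{eq:rho}) yields
$$\rho^p(a+d,t)=\Big(a+d,\ t+\sum_{j\in\F_p}
\big(f(a+\delta,d+j\delta)-f(a,d+j\delta)\big)\Big).$$
The orbit of $(a+d,t)$ therefore has length $p$ if this sum vanishes, and length $p^2$
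otherwise.

Suppose that all orbits of $\rho$ have length $p$. After deleting $\infty$, the
components of $F_u\cup F_{u'}$ are the orbits of the dihedral group
$\langle\iota_u,\iota_{u'}\rangle$, so each has $p$ or $2p$ vertices. A component of odd
size contains a fixed point of each involution, hence both $u$ and $u'$. As $|Q|$ is
odd, there is exactly one such component. It is a path from $u$ to $u'$, which $\infty$
closes to a $(p+1)$-cycle. Every other component is a $2p$-cycle.

It follows that pairs with $\delta=0$ always have type $(p+1,2p,\ldots,2p)$, and that
all pairs do if $f$ is balanced. If $f$ is not balanced, then some pair has a component
with at least $p^2>2p$ vertices, and $\mathcal{F}(f)$ is not uniform. \qed

For $g:V\to\F_p$ and $\lambda\in\F_p\setminus\{0\}$, write
$$\partial_\lambda g(a,d)=g(a+\lambda d)+g(a-\lambda d)-2g(a).$$
A function $\psi:V\to\F_p$ with $\psi(-d)=\psi(d)$ and $\psi(0)=0$ will be identified
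with the labelling $(a,d)\mapsto\psi(d)$.

\begin{lemma}\label{lem:examples}
Every such $\psi$ and every $\partial_\lambda g$ is a balanced labelling.
\end{lemma}

\Proof For $\psi$ the two sides of (\ref{eq:balanced}) are identical. Clearly
$\partial_\lambda g$ is a labelling. Since $\lambda\neq 0$ and $p\cdot 2g(a)=0$,
$$\sum_{j\in\F_p}\partial_\lambda g(a,d+j\delta)
=\sum_{j\in\F_p}\big(g(a+\lambda d+j\delta)+g(a-\lambda d+j\delta)\big),$$
and the right-hand side is unchanged when $a$ is replaced by $a+\delta$. \qed

\subsection{Isomorphisms between lifts}

Let $B=\{\partial_1g\mid g:V\to\F_p\}$, a subspace of $Z$, and let $H=Z/B$. We shall
use the following fact repeatedly. A map $h$ between $\F_p$-spaces satisfies
\begin{equation}\label{eq:jensen}
h(a+d)+h(a-d)=2h(a)\qquad\mbox{for all }a,d
\end{equation}
if and only if it is affine. Indeed, if (\ref{eq:jensen}) holds, then $h_0=h-h(0)$
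satisfies $h_0(2a)=2h_0(a)$, and hence $h_0(x)+h_0(y)=2h_0((x+y)/2)=h_0(x+y)$. The
converse is clear.

\begin{lemma}\label{lem:theta}
Let $f$ and $k$ be labellings, and let $*$ be defined from $f$. A map
$\theta:Q\to\F_p$ satisfies
\begin{equation}\label{eq:theta}
\theta(u*w)=2\theta(u)-\theta(w)+k(a,d)\qquad\mbox{for all }u=(a,s),\ w=(a+d,t)
\end{equation}
if and only if $\theta(x,t)=ct+g(x)$ for some $c\in\F_p$ and $g:V\to\F_p$ with
$k=cf+\partial_1g$.
\end{lemma}

\Proof Assume (\ref{eq:theta}). The case $d=0$ says that $\theta$ satisfies
(\ref{eq:jensen}) on each fibre, so $\theta(x,t)=c(x)t+g(x)$. Equation
(\ref{eq:theta}) now reads
\begin{eqnarray*}
&&c(a-d)\big(2s-t+f(a,d)\big)+g(a-d)\\
&&\qquad=2c(a)s+2g(a)-c(a+d)t-g(a+d)+k(a,d).
\end{eqnarray*}
Comparing coefficients of $s$ shows that $c$ is constant. For constant $c$ the equation
is equivalent to $k=cf+\partial_1g$, which proves both directions. \qed

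\begin{lemma}\label{lem:iso}
Let $f,f'\in Z$.
\begin{itemize}
\item[$(1)$] Let $A:x\mapsto Mx+b$ be an invertible affine map of $V$, let
$c\in\F_p\setminus\{0\}$ and let $g:V\to\F_p$. The map
$$\Theta:\ (x,t)\mapsto(A(x),\,ct+g(x)),\qquad \infty\mapsto\infty,$$
is an isomorphism from $\mathcal{F}(f)$ to $\mathcal{F}(f')$ if and only if
$$f'(A(a),Md)=cf(a,d)+\partial_1g(a,d)\qquad\mbox{for all }a,d\in V.$$
\item[$(2)$] If $f\notin B$, then every isomorphism from $\mathcal{F}(f)$ to
$\mathcal{F}(f')$ has this form.
\end{itemize}
\end{lemma}

\Proof Let $*$ and $*'$ be the operations defined from $f$ and $f'$. Since $F_u$ is the
factor containing $\{u,\infty\}$, a bijection $\Theta$ fixing $\infty$ is an isomorphism
exactly when
\begin{equation}\label{eq:hom}
\Theta(u*w)=\Theta(u)*'\Theta(w)\qquad\mbox{for all }u,w\in Q.
\end{equation}
Suppose that $\Theta(x,t)=(A(x),\theta(x,t))$ with $A$ as in (1). Then the first
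coordinates in (\ref{eq:hom}) agree. The second coordinates agree exactly when
(\ref{eq:theta}) holds with $k(a,d)=f'(A(a),Md)$. So Lemma \ref{lem:theta} gives (1).

For (2), let $\Theta$ be any isomorphism. The union of two factors contains a unique
$(p+1)$-cycle, and this cycle passes through $\infty$. When $u$ and $u'$ lie in one
fibre, its vertex set is that fibre together with $\infty$. Hence $\infty$ is the only
vertex on all these cycles, in both one-factorizations. Therefore $\Theta$ fixes
$\infty$ and satisfies (\ref{eq:hom}).

By (\ref{eq:hom}), each of the first $n$ coordinates of $\Theta$ satisfies
(\ref{eq:theta}) with $k=0$. By Lemma \ref{lem:theta} it has the form $c_it+g_i(x)$ with
$c_if+\partial_1g_i=0$. As $f\notin B$, we get $c_i=0$, and then $g_i$ is affine by
(\ref{eq:jensen}). So $\Theta(x,t)=(A(x),\theta(x,t))$ with $A$ affine, and $A$ is
invertible because $\Theta$ is onto. Lemma \ref{lem:theta}, applied as in the first
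paragraph, gives $\theta(x,t)=ct+g(x)$. Finally $c\neq0$ because $\Theta$ is injective.
\qed

Let $\Gamma={\rm AGL}(n,p)\times\F_p^*$. An element $(A,c)$, with $A(x)=Mx+b$, acts
linearly on labellings by sending $f$ to the labelling $f'$ defined by
$f'(A(a),Md)=cf(a,d)$. This action preserves $Z$ and $B$, so $\Gamma$ acts on $H$.

\begin{corollary}\label{cor:orbits}
For $f,f'\in Z$, the one-factorizations $\mathcal{F}(f)$ and $\mathcal{F}(f')$ are
isomorphic if and only if $f+B$ and $f'+B$ lie in the same $\Gamma$-orbit. In
particular, the uniform lifts fall into at least $|H|/|\Gamma|$ isomorphism classes.
\end{corollary}

\Proof Sufficiency follows from Lemma \ref{lem:iso}(1). Necessity is trivial if
$f,f'\in B$. Otherwise we may assume by symmetry that $f\notin B$, and both parts of
Lemma \ref{lem:iso} apply. \qed

\section{Uniform one-factorizations of $K_{p^2+1}$}

In this section $n=1$, so that $|\Gamma|=p(p-1)^2$. Here the space $H$ can be determined
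completely.

\begin{lemma}\label{lem:dim1}
If $n=1$, then $Z$ has codimension $p-1$ in the space of all labellings, $\dim B=p-2$,
and $\dim H=(p-2)(p-3)/2$.
\end{lemma}

\Proof A labelling is an arbitrary choice of the $p(p-1)/2$ values $f(a,d)$ with
$a\in\F_p$ and $1\leq d\leq(p-1)/2$. Condition (\ref{eq:balanced}) says that
$\sum_{d\in\F_p}f(a,d)$ does not depend on $a$. These $p$ sums involve disjoint nonempty
sets of variables, so the condition amounts to $p-1$ independent equations. Thus
$\dim Z=(p-1)(p-2)/2$. By (\ref{eq:jensen}) the kernel of $\partial_1$ consists of the
affine functions, so $\dim B=p-2$. \qed

Lemmas \ref{lem:lift} and \ref{lem:dim1} and Corollary \ref{cor:orbits} give our first
count.

\begin{theorem}\label{thm:square}
For every odd prime $p$, the graph $K_{p^2+1}$ has at least
$$L_p=\frac{p^{(p-2)(p-3)/2}}{p(p-1)^2}$$
nonisomorphic uniform one-factorizations of type $(p+1,2p,\ldots,2p)$. With $N=p^2+1$,
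we have $L_p=N^{(1/4-o(1))N}$ as $p\to\infty$.
\end{theorem}

For example, $L_7=7^9/36>10^6$.

\begin{theorem}\label{thm:aut}
For every prime $p\geq11$, the graph $K_{p^2+1}$ has a uniform one-factorization whose
full automorphism group has order $p^2$ and has $p+1$ orbits on vertices. As
$p\to\infty$, the uniform lifts on $K_{p^2+1}$ form $(1+o(1))L_p$ isomorphism classes,
and all but $o(L_p)$ of the classes have such a group.
\end{theorem}

\Proof Let $\gamma=(A,c)$ be a nonidentity element of $\Gamma$. We claim that $\gamma-1$
has rank at least $(p-1)^2/4-2p+3$ on $H$. If $A$ is the identity, then $c\neq1$ and the
rank is $(p-2)(p-3)/2$, which is larger.

Otherwise, view labellings as functions on the $p(p-1)/2$ edges of the complete graph
on $\F_p$. The map $A$ fixes at most one point, so it preserves an edge only by swapping
its ends. Hence it preserves at most $(p-1)/2$ edges. A labelling fixed by $\gamma$ is
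determined by one value on each $A$-orbit of edges. So, on the space of all labellings,
$\gamma-1$ has rank at least
$$\frac12\left(\frac{p(p-1)}{2}-\frac{p-1}{2}\right)=\frac{(p-1)^2}{4}.$$
By Lemma \ref{lem:dim1}, restricting to $Z$ lowers the rank by at most $p-1$, and
passing to $Z/B$ lowers it by at most a further $p-2$. This proves the claim.

Since $|\Gamma|<p^3$, the proportion of elements of $H$ with nontrivial stabilizer is
less than $\varepsilon_p=p^{2p-(p-1)^2/4}$. For $p\geq11$ we have $\varepsilon_p<1$, so
a regular orbit exists. The number of regular orbits lies between
$(1-\varepsilon_p)L_p$ and $L_p$. The number of other orbits is at most
$\varepsilon_p|H|\leq\varepsilon_pp^3L_p=o(L_p)$.

Finally, let $f+B$ have trivial stabilizer. Then $f\notin B$, and by Lemma
\ref{lem:iso} the automorphisms of $\mathcal{F}(f)$ are exactly the maps
$(x,t)\mapsto(x,t+g(x))$ with $\partial_1g=0$, that is, with $g$ affine. There are $p^2$
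of them, and their orbits are $\{\infty\}$ and the $p$ fibres. \qed

\section{Lifts in higher dimensions}

For $n>1$, the system (\ref{eq:balanced}) has many more equations than unknowns. We show
that the solutions supplied by Lemma \ref{lem:examples} are nevertheless almost
independent modulo $B$.

\subsection{A large space of balanced labellings}

Every function on $V$ is a unique linear combination of the monomials
$x^e=x_1^{e_1}\cdots x_n^{e_n}$ with $0\leq e_i\leq p-1$, and likewise for functions on
$V\times V$. Write $|e|=\sum_ie_i$. For exponent vectors, $j\leq e$ means that
$0\leq j_i\leq e_i$ for all $i$. In that case
$\binom{e}{j}=\prod_i\binom{e_i}{j_i}$ is nonzero in $\F_p$.

Let $P$ be the span of the monomials of degree at least $p$, and let $E$ be the span of
the monomials of even degree at least $4$. There are $\binom{n+p-1}{n}$ monomials of
degree less than $p$. The monomials of even degree span the even functions, which form a
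space of dimension $(p^n+1)/2$. Hence
\begin{equation}\label{eq:dims}
\dim P=p^n-\binom{n+p-1}{n},\qquad \dim E=\frac{p^n-1}{2}-\binom{n+1}{2}.
\end{equation}

\begin{lemma}\label{lem:independent}
Let $r=(p-1)/2$, $\psi\in E$ and $g_2,\ldots,g_r\in P$. If
$\psi+\sum_{\lambda=2}^{r}\partial_\lambda g_\lambda\in B$, then
$\psi=g_2=\cdots=g_r=0$.
\end{lemma}

\Proof Choose $g_1:V\to\F_p$ such that
\begin{equation}\label{eq:relation}
\psi+\sum_{\lambda=1}^{r}\partial_\lambda g_\lambda=0,
\end{equation}
and write $g_\lambda=\sum_ec_{\lambda,e}x^e$. By the binomial theorem,
$$\partial_\lambda(x^e)(a,d)
=2\sum_{\substack{j\leq e\\ |j|>0\ \mathrm{even}}}\binom{e}{j}\lambda^{|j|}a^{e-j}d^{\,j}.$$
Different pairs $(e,j)$ give different monomials $a^{e-j}d^{\,j}$, all with exponents at
most $p-1$. If $j\neq e$, then this monomial involves $a$ and so does not occur in
$\psi$. For every even $k$ with $0<k<|e|$ there is some $j\leq e$ with $|j|=k$.
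Comparing coefficients in (\ref{eq:relation}) therefore gives
\begin{equation}\label{eq:vandermonde}
\sum_{\lambda=1}^{r}c_{\lambda,e}\lambda^k=0\qquad
\mbox{whenever $k$ is even and }0<k<|e|.
\end{equation}

If $|e|\geq p$, this applies to $k=2,4,\ldots,2r$. The elements $1^2,\ldots,r^2$ of
$\F_p$ are distinct and nonzero, so the Vandermonde determinant forces
$c_{\lambda,e}=0$ for all $\lambda$. Since $g_2,\ldots,g_r\in P$, these functions
vanish.

Now (\ref{eq:vandermonde}) with $k=2$ shows that $c_{1,e}=0$ whenever $|e|\geq3$. Thus
$g_1$ has degree at most $2$, and $\psi=-\partial_1g_1$ is a quadratic form in $d$. As
$\psi\in E$, it is zero. \qed

\subsection{Uniform one-factorizations of $K_{p^m+1}$}

\begin{theorem}\label{thm:higher}
Let $p$ be an odd prime, let $m=n+1\geq2$, and put
$$h=\frac{p-3}{2}\left(p^n-\binom{n+p-1}{n}\right)+\frac{p^n-1}{2}-\binom{n+1}{2}.$$
Then $K_{p^m+1}$ has at least $p^{h-m^2}$ nonisomorphic uniform one-factorizations of
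type $(p+1,2p,\ldots,2p)$. For fixed $p$ and $N=p^m+1\to\infty$, this bound is
$p^{(1/2-1/p-o(1))N}$.
\end{theorem}

\Proof By Lemmas \ref{lem:examples} and \ref{lem:independent} and (\ref{eq:dims}), we
have $\dim H\geq h$. Also $|\Gamma|<p^{n^2+n+1}\leq p^{m^2}$. Now apply Lemma
\ref{lem:lift} and Corollary \ref{cor:orbits}. For fixed $p$ we have
$h-m^2=(p-2)p^{m-1}/2-O(m^{p-1})$, which gives the last assertion. \qed

\subsection{Uniform Steiner triple systems of order $3^m$}

Let $p=3$ and $\psi\in E$. Define $\mathcal{S}(\psi)$ to be the system on $Q$ whose
blocks are the $3$-subsets $\{(x_1,t_1),(x_2,t_2),(x_3,t_3)\}$ with
$$x_1+x_2+x_3=0,\qquad t_1+t_2+t_3=\psi(x_2-x_1).$$
The first equation gives $x_2-x_1=x_3-x_2=x_1-x_3$, and $\psi$ is even, so the second
equation does not depend on the order of the points. The third point on two distinct
points $u,w$ is $u*w$, as defined by (\ref{eq:op}) with $f=\psi$. Hence
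$\mathcal{S}(\psi)$ is an STS$(3^{n+1})$, and $\mathcal{S}(0)$ is the affine system
${\rm AG}(n+1,3)$.

\begin{lemma}\label{lem:sts}
Every cycle graph of $\mathcal{S}(\psi)$ is a union of $6$-cycles. Moreover,
$\mathcal{S}(\psi)$ is a Hall triple system only when $\psi=0$.
\end{lemma}

\Proof The cycle graph of $u,u'$ is obtained from $F_u\cup F_{u'}$ by removing the
$4$-cycle $(\infty,u,u*u',u')$. So the first assertion follows from Lemmas
\ref{lem:lift} and \ref{lem:examples}.

In a Hall triple system, the map $\iota_{(0,0)}:(x,t)\mapsto(-x,-t+\psi(x))$ is an
automorphism. By Lemma \ref{lem:iso}(1), with $A(x)=-x$, $c=-1$ and $g=\psi$, this means
that $\psi=-\psi+\partial_1\psi$ as labellings. Then $\psi\in B$, and Lemma
\ref{lem:independent} gives $\psi=0$. \qed

\begin{theorem}\label{thm:sts}
Let $m=n+1\geq3$ and $v=3^m$. There are at least
$$\frac{3^{(3^n-1)/2-n(n+1)/2}}{2\,|{\rm GL}(n,3)|}\ \geq\ 3^{v/6-3m^2/2}$$
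nonisomorphic uniform STS$(v)$s of the form $\mathcal{S}(\psi)$. The only Hall triple
system among them is ${\rm AG}(m,3)$.
\end{theorem}

\Proof By Lemma \ref{lem:independent}, the cosets $\psi+B$ with $\psi\in E$ are
distinct, and (\ref{eq:dims}) gives their number. An isomorphism from
$\mathcal{S}(\psi)$ to $\mathcal{S}(\psi')$ preserves $*$, so it extends to an
isomorphism from $\mathcal{F}(\psi)$ to $\mathcal{F}(\psi')$. By Corollary
\ref{cor:orbits}, the cosets $\psi+B$ and $\psi'+B$ then lie in one $\Gamma$-orbit.
Translations of $V$ fix the labelling $\psi$, so this orbit has at most
$2\,|{\rm GL}(n,3)|<3^{n^2+1}$ elements. This proves the first bound and shows that it
is at least $3^{(3^n-3n^2-n-3)/2}$. Since $3n^2+n+3\leq3m^2$, the second bound follows.
Lemma \ref{lem:sts} gives the remaining assertions. \qed

\begin{example}
{\rm For $n=2$, the space $E$ is spanned by $x_1^2x_2^2$, which gives the non-Hall
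system of order $27$ mentioned in Section 1. For $n=4$, we have $\dim E=30$ and
$|{\rm GL}(4,3)|=24\,261\,120$. So there are more than $4\times10^6$ nonisomorphic
uniform STS$(243)$s.}
\end{example}

\section{Concluding remarks}

We have characterized the uniform lifts of the patterned one-factorization and
classified them up to isomorphism. This gives exponentially many uniform Steiner triple
systems of order $3^m$, and superexponentially many uniform one-factorizations of
$K_{p^2+1}$.

Our results concern the number and the symmetry of uniform structures. They give no new
orders and no new cycle types, and the construction cannot do so, because two factors
indexed by points of one fibre always have type $(p+1,2p,\ldots,2p)$. In particular, we
make no progress on the existence of perfect one-factorizations or perfect Steiner
triple systems. Nor do we settle the conjecture of van Rees \cite{vr} (see \cite{kw}),
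which would imply that a Steiner triple system whose cycles all have length $6$ has
order a power of $3$.

Two further problems remain. The first is to find upper bounds. We do not know whether
the number of uniform STS$(3^m)$s is at most exponential in $3^m$, and for $n>1$ we have
only a lower bound on $\dim H$. The second concerns symmetry. By Lemma \ref{lem:iso}(1),
every uniform lift admits the automorphisms $(x,t)\mapsto(x,t+g(x))$ with $g$ affine. A
different idea would therefore be needed to produce an infinite family of uniform
one-factorizations with trivial automorphism group.

\end{document}
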